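\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\e}{{\mathbb E}}
\newcommand{\ind}{{\mathbb I}}
\newcommand{\re}{\textnormal{Re}}
\newcommand{\dd}{\,\textnormal{d}}
\newcommand{\ee}{\textnormal{e}}
\newcommand{\ff}{{\mathcal F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the beta product formula\\ for meromorphic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Asian options in a L\'evy model can be priced once the law of the exponential functional is known. For a meromorphic L\'evy process, Hackmann and Kuznetsov identified this law as that of a ratio of two infinite products of independent beta random variables, and computed its Mellin transform. We give a short proof of their theorem with no additional assumptions. The products are treated as positive martingales. Their ratio satisfies a first order moment recurrence, and we show, by the Markov property and Tonelli's theorem, that any positive random variable satisfying this recurrence has the law of the exponential functional. No estimates in the complex plane are needed.
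\end{abstract}

\section{Introduction}

Suppose that a stock price evolves as $S_0e^{X_t}$, where $X$ is a L\'evy process with $X_0=0$ and Laplace exponent $\psi(z):=\ln\e[e^{zX_1}]$. The payoff of an arithmetic Asian option with maturity $T$ is a function of $\int_0^Te^{X_t}\dd t$. A Laplace transform in $T$ replaces this integral by the {\it exponential functional}
\begin{equation*}
I_q:=\int_0^{\ee(q)}e^{X_t}\dd t,
\end{equation*}
where $\ee(q)$ is an exponential time of rate $q$, independent of $X$, and $\ee(0):=+\infty$. An explicit description of the law of $I_q$ therefore leads to a pricing algorithm, as in \cite{CaiKou,HK}. Many other uses of $I_q$ are described in the surveys \cite{BY,MS}.

A L\'evy process is called {\it meromorphic} \cite{KKP} if its L\'evy measure has a density of the form
\begin{equation}\label{def_pi}
\pi(x)=\ind_{\{x>0\}}\sum_{n\ge1}a_n\rho_ne^{-\rho_nx}+\ind_{\{x<0\}}\sum_{n\ge1}\hat a_n\hat\rho_ne^{\hat\rho_nx},
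\end{equation}
with positive $a_n,\hat a_n$, and with positive $\rho_n,\hat\rho_n$ that increase strictly to infinity. Hackmann and Kuznetsov \cite[Theorem 2]{HK} proved that for such a process $I_q$ is distributed as a constant times a ratio of two infinite beta products. Our purpose is to give a simpler proof of this result.

We know of two earlier routes to it. Both are connected with the recurrence
\begin{equation}\label{recurrence}
\e[J^s]=\frac{s}{q-\psi(s)}\,\e[J^{s-1}],
\end{equation}
which holds for $J=I_q$ by results of Carmona, Petit and Yor \cite{CPY} and of Maulik and Zwart \cite{MZ}. The original proof applies a complex-analytic uniqueness theorem of Kuznetsov and Pardo \cite[Proposition 2]{KP}. Besides the recurrence, that theorem requires the proposed Mellin transform to be analytic and zero-free in a strip, and to obey a lower bound along vertical lines. In \cite{HK} these properties come from an integral representation and complete monotonicity results for ratios of gamma functions, two auxiliary beta products, and Stirling's formula. The second route, already suggested in \cite{HK}, is to specialize a general theory. Pardo, Patie and Savov \cite{PPS} factorized exponential functionals by studying generalized Ornstein--Uhlenbeck processes, and Patie and Savov \cite{PS} expressed the Mellin transform of every exponential functional through Bernstein-gamma functions; see \cite[Section 3.2.3]{MS} for the meromorphic case. On this route the work lies in the general theorems.

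We keep the plan of \cite{HK}, which is to construct the candidate and check \eqref{recurrence}. The simplification is that nothing else has to be checked: a positive {\it random variable} that satisfies \eqref{recurrence} on a real interval must have the law of $I_q$ (Lemma \ref{lemma_unique}). The proof of this is half a page long and uses no prior knowledge of $I_q$, not even that $I_q$ satisfies \eqref{recurrence}. It combines two known ideas. One is to read \eqref{recurrence} as an equation involving the potential measure of $X$, as in the work of Arista and Rivero \cite{AR}, which is the closest to ours. The other is the classical resolvent computation behind the Feynman--Kac formula, see \cite{FP}. The argument also gives the uniqueness property conjectured in \cite{AR} (Remark \ref{remark_AR}).

Section \ref{section_products} constructs the beta products and computes their moments. Section \ref{section_functional} states and proves the theorem. Apart from textbook probability, the proof quotes only the product formula for $q-\psi$ from \cite{KKP}, which supplies the parameters in the statement and is also the starting point of \cite{HK}.

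\section{Infinite beta products and their moments}\label{section_products}

We write $B_{(a,b)}$ for a beta random variable, with density proportional to $x^{a-1}(1-x)^{b-1}$ on $(0,1)$. Euler's beta integral gives
\begin{equation}\label{beta_moments}
\e\big[B_{(a,b)}^{\,s}\big]=\frac{\Gamma(a+b)\Gamma(a+s)}{\Gamma(a)\Gamma(a+b+s)},\qquad \re(s)>-a.
\end{equation}
Call a pair of sequences $(\alpha,\beta)$ {\it interlacing} if $0<\alpha_1<\beta_1<\alpha_2<\beta_2<\cdots$ and $\alpha_n\to\infty$. For such a pair and for real $s>-\alpha_1$ put
\begin{equation}\label{def_phi}
\phi_{\alpha,\beta}(s):=\prod_{n\ge1}\frac{1+s/\alpha_n}{1+s/\beta_n}.
\end{equation}
This product converges to a number in $(0,\infty)$. Indeed, $\ln(1+s/x)$ tends monotonically to zero as $x$ runs through $\alpha_1,\beta_1,\alpha_2,\beta_2,\dots$, so the alternating series test applies to its logarithm. Taking the beta variables independent, define
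\begin{equation*}
P_N:=\prod_{n=1}^N\frac{\beta_n}{\alpha_n}B_{(\alpha_n,\,\beta_n-\alpha_n)}.
\end{equation*}
The facts in the next proposition were first proved, by a different method, in \cite[Section 2]{HK}.

\begin{proposition}\label{prop_product}
Let $(\alpha,\beta)$ be interlacing. Then $P_N$ converges a.s.\ to a random variable $X(\alpha,\beta)$ with values in $(0,\infty)$. For $\re(s)>-\alpha_1$ the power $X(\alpha,\beta)^s$ is integrable and
\begin{equation}\label{product_moments}
\e\big[X(\alpha,\beta)^s\big]=\prod_{n\ge1}\frac{\Gamma(\beta_n)\Gamma(\alpha_n+s)}{\Gamma(\alpha_n)\Gamma(\beta_n+s)}\left(\frac{\beta_n}{\alpha_n}\right)^s.
\end{equation}
For real $s>-\alpha_1$ we have
\begin{equation}\label{product_recurrence}
\e\big[X(\alpha,\beta)^{s+1}\big]=\phi_{\alpha,\beta}(s)\,\e\big[X(\alpha,\beta)^s\big].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{beta_moments}, $\e[P_N^s]$ is the $N$-th partial product in \eqref{product_moments}. Since $\Gamma(z+1)=z\Gamma(z)$, for real $s>-\alpha_1$ we get
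\begin{equation}\label{ratio}
\frac{\e[P_N^{s+1}]}{\e[P_N^s]}=\prod_{n=1}^N\frac{1+s/\alpha_n}{1+s/\beta_n}\;\longrightarrow\;\phi_{\alpha,\beta}(s)\in(0,\infty).
\end{equation}
Thus $\e[P_N^s]$ is bounded in $N$ if and only if $\e[P_N^{s+1}]$ is. Every factor of $P_N$ has mean one, so $\e[P_N^s]\le1$ for $0\le s\le1$ by Jensen's inequality. Moving from $[0,1]$ in unit steps, we obtain
\begin{equation}\label{bounded}
\sup_N\e[P_N^s]<\infty\qquad\text{for every real }s>-\alpha_1.
\end{equation}

The sequence $P_N$ is a positive martingale, so it has a finite limit a.s. This limit is a.s.\ nonzero, by Fatou's lemma and \eqref{bounded} with $s=-\alpha_1/2$. Given $s$ with $\re(s)>-\alpha_1$, choose $p>1$ such that $p\,\re(s)>-\alpha_1$. By \eqref{bounded} the sequence $P_N^s$ is bounded in $L^p$, hence it converges to $X(\alpha,\beta)^s$ in $L^1$. This proves \eqref{product_moments}, and then \eqref{ratio} gives \eqref{product_recurrence}.
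\end{proof}

Viewing a product of independent mean one variables as a martingale is a standard device, familiar from proofs of Kakutani's theorem. Letemplier and Simon \cite[Section 2.1]{LS} apply martingale convergence to the logarithms of related beta products.

\section{The law of the exponential functional}\label{section_functional}

Let $X$ be a meromorphic process with L\'evy density \eqref{def_pi}, and with arbitrary drift and Gaussian part. Then $\e[e^{sX_t}]=e^{t\psi(s)}<\infty$ for $-\hat\rho_1<s<\rho_1$. By \cite[Theorem 1(v)]{KKP}, $\psi$ extends to a meromorphic function, and for each $q>0$ the zeros of $q-\psi$ are real numbers $\zeta_n$ and $-\hat\zeta_n$, $n\ge1$, such that the pairs $(\zeta,\rho)$ and $(\hat\zeta,\hat\rho)$ are interlacing and
\begin{equation}\label{factorization}
q-\psi(s)=q\prod_{n\ge1}\frac{1-s/\zeta_n}{1-s/\rho_n}\prod_{n\ge1}\frac{1+s/\hat\zeta_n}{1+s/\hat\rho_n}.
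\end{equation}
We need this formula only for $0<s<\zeta_1$, where it reads $q-\psi(s)=q\,\phi_{\zeta,\rho}(-s)\,\phi_{\hat\zeta,\hat\rho}(s)>0$.

\begin{theorem}[Hackmann and Kuznetsov \cite{HK}]\label{thm_main}
Let $X$ be meromorphic and $q>0$. Put $\hat\rho_0:=0$, $\tilde\rho_n:=1+\hat\rho_{n-1}$ and $\tilde\zeta_n:=1+\hat\zeta_n$ for $n\ge1$. Then
\begin{equation}\label{main_identity}
I_q\stackrel{d}{=}C\,\frac{X(\tilde\rho,\tilde\zeta)}{X(\zeta,\rho)},\qquad\text{where}\quad
C:=\frac1q\prod_{n\ge1}\frac{1+1/\hat\rho_n}{1+1/\hat\zeta_n}
\end{equation}
and the two beta products are independent. For $0<\re(s)<1+\zeta_1$ the Mellin transform $\e[I_q^{s-1}]$ is finite and equals
\begin{equation}\label{main_Mellin}
C^{s-1}\prod_{n\ge1}
\frac{\Gamma(\hat\zeta_n+1)\Gamma(\hat\rho_{n-1}+s)}{\Gamma(\hat\rho_{n-1}+1)\Gamma(\hat\zeta_n+s)}
\left(\frac{\hat\zeta_n+1}{\hat\rho_{n-1}+1}\right)^{s-1}
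\frac{\Gamma(\rho_n)\Gamma(\zeta_n+1-s)}{\Gamma(\zeta_n)\Gamma(\rho_n+1-s)}
\left(\frac{\zeta_n}{\rho_n}\right)^{s-1}.
\end{equation}
\end{theorem}

The proof rests on the following lemma, in which the process need not be meromorphic.

\begin{lemma}\label{lemma_unique}
Let $X$ be a L\'evy process, let $q\ge0$ and $\theta>0$, and let $J$ be a random variable with values in $(0,\infty)$. Suppose that for every $s\in(0,\theta)$ we have $\psi(s)<q$, and that \eqref{recurrence} holds with both sides finite. Then $J\stackrel{d}{=}I_q$.
\end{lemma}

\begin{proof}
Take $J$ independent of $(X,\ee(q))$. We first show that for every Borel function $g\ge0$
\begin{equation}\label{measure_identity}
\e\int_0^Jg(y)\dd y=\e\int_0^{\ee(q)}e^{X_t}g\big(e^{X_t}J\big)\dd t.
\end{equation}
Each side is the integral of $g$ against a positive measure on $(0,\infty)$. For $g(y)=y^{s-1}$ with $0<s<\theta$, the two sides are
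\begin{equation*}
\frac{\e[J^s]}{s}\qquad\text{and}\qquad\e[J^{s-1}]\int_0^\infty e^{-qt+t\psi(s)}\dd t=\frac{\e[J^{s-1}]}{q-\psi(s)},
\end{equation*}
which are finite and equal by assumption. Hence the two measures coincide: weight them by $y^{\theta/2-1}$, pass to the variable $\ln y$, and use the fact that a moment generating function which is finite near zero determines the law \cite[Section 30]{Bill}. This proves \eqref{measure_identity}.

Now put
\begin{equation*}
V_t:=e^{X_t}\ind_{\{t<\ee(q)\}},\qquad A_t:=\int_0^tV_u\dd u,\qquad L(x):=\e\big[e^{-xJ}\big],
\end{equation*}
so that $A_\infty=I_q$. With $g(y)=xe^{-xy}$, identity \eqref{measure_identity} becomes
\begin{equation}\label{Laplace_equation}
1-L(x)=\e\int_0^\infty xV_uL(xV_u)\dd u,\qquad x\ge0.
\end{equation}
Fix $x>0$ and let $\ff_t:=\sigma(V_u:u\le t)$. The increments of $X$ are stationary and independent, and $\ee(q)$ is memoryless. So, given $\ff_t$, the process $(V_{t+u})_{u\ge0}$ is distributed as $V_t$ times an independent copy of $V$. Equation \eqref{Laplace_equation} at the point $xV_t$ therefore says that
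\begin{equation*}
1=L(xV_t)+\e\left[\int_t^\infty xV_uL(xV_u)\dd u\;\Big|\;\ff_t\right].
\end{equation*}
Multiply this by the $\ff_t$-measurable variable $xV_te^{-xA_t}$, take expectations, and integrate over $t>0$. All terms are nonnegative, so the integrals may be taken in any order. Since $\int_0^uxV_te^{-xA_t}\dd t=1-e^{-xA_u}$ for $0\le u\le\infty$, the result is
\begin{align*}
1-\e\big[e^{-xI_q}\big]
&=\e\int_0^\infty xV_tL(xV_t)\,e^{-xA_t}\dd t+\e\int_0^\infty xV_uL(xV_u)\big(1-e^{-xA_u}\big)\dd u\\
&=\e\int_0^\infty xV_uL(xV_u)\dd u\;=\;1-L(x),
\end{align*}
where the last step is \eqref{Laplace_equation} again. Thus $I_q$ and $J$ have the same Laplace transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The pair $(\tilde\rho,\tilde\zeta)$ is interlacing, with $\tilde\rho_1=1$, and $C=1/(q\,\phi_{\hat\zeta,\hat\rho}(1))$ lies in $(0,\infty)$. Let $J:=C\,X(\tilde\rho,\tilde\zeta)/X(\zeta,\rho)$, with independent products. By Proposition \ref{prop_product}, $J$ takes values in $(0,\infty)$, and for $0<\re(s)<1+\zeta_1$ the moment
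\begin{equation*}
\e[J^{s-1}]=C^{s-1}\,\e\big[X(\tilde\rho,\tilde\zeta)^{s-1}\big]\,\e\big[X(\zeta,\rho)^{1-s}\big]
\end{equation*}
is finite and equal to \eqref{main_Mellin}. By Lemma \ref{lemma_unique}, it remains to check \eqref{recurrence} for $0<s<\zeta_1$.

The quantity $1+(s-1)/(1+a)$ equals $s$ if $a=0$, and $(1+s/a)/(1+1/a)$ if $a>0$. Substituting this in the partial products of \eqref{def_phi} gives
\begin{equation*}
\phi_{\tilde\rho,\tilde\zeta}(s-1)
=\lim_{N\to\infty}s\,\frac{1+1/\hat\rho_N}{1+s/\hat\rho_N}\prod_{n=1}^N\frac{1+s/\hat\rho_n}{1+1/\hat\rho_n}\cdot\frac{1+1/\hat\zeta_n}{1+s/\hat\zeta_n}
=s\,\frac{\phi_{\hat\zeta,\hat\rho}(1)}{\phi_{\hat\zeta,\hat\rho}(s)}.
\end{equation*}
Using \eqref{product_recurrence} for both beta products, and then \eqref{factorization}, we conclude that
\begin{equation*}
\frac{\e[J^s]}{\e[J^{s-1}]}=C\,\frac{\phi_{\tilde\rho,\tilde\zeta}(s-1)}{\phi_{\zeta,\rho}(-s)}
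=\frac{s}{q\,\phi_{\zeta,\rho}(-s)\,\phi_{\hat\zeta,\hat\rho}(s)}=\frac{s}{q-\psi(s)}.\qedhere
\end{equation*}
\end{proof}

We close with three complements, none of which was used above.

\begin{remark}
Proposition \ref{prop_product} also yields the analytic statements of \cite[Theorem 1]{HK}. For $-\alpha_1<a\le\re(s)\le b$ we have $|\e[P_N^s]|\le\e[P_N^a]+\e[P_N^b]$. By \eqref{bounded} and Vitali's theorem, the product \eqref{product_moments} converges locally uniformly in $\re(s)>-\alpha_1$. After the first $m$ factors are removed, the same argument applies in $\re(s)>-\alpha_{m+1}$. As $m$ is arbitrary, the product is meromorphic in the whole plane and converges locally uniformly away from its poles.
\end{remark}

\begin{remark}
The boundary case $q=0$, $\e[X_1]<0$, noted in \cite[Remark 1]{HK}, follows in the same way. Here $\hat\zeta_1=0$, and by \cite[Corollary 2(i)]{KKP} applied to $-X$, formula \eqref{factorization} is replaced by
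\begin{equation*}
-\psi(s)=s\,|\e[X_1]|\,\frac{\phi_{\zeta,\rho}(-s)}{\phi_{\hat\rho,\eta}(s)},\qquad 0<s<\zeta_1,
\end{equation*}
where $\eta_n:=\hat\zeta_{n+1}$ and the roots are those of $\psi$. Write $1+\hat\rho$ and $1+\eta$ for the sequences with $1$ added to every term. Since $\phi_{1+\hat\rho,1+\eta}(s-1)=\phi_{\hat\rho,\eta}(s)/\phi_{\hat\rho,\eta}(1)$, identity \eqref{product_recurrence} and Lemma \ref{lemma_unique} give, with independent products,
\begin{equation*}
I_0\stackrel{d}{=}\frac{\phi_{\hat\rho,\eta}(1)}{|\e[X_1]|}\cdot\frac{X(1+\hat\rho,1+\eta)}{X(\zeta,\rho)}.
\end{equation*}
\end{remark}

\begin{remark}\label{remark_AR}
Let $X$ be any L\'evy process for which $I_q<\infty$ a.s., and let $U(\textnormal{d}z):=\e\int_0^{\ee(q)}\ind_{\{X_t\in\textnormal{d}z\}}\dd t$ be its potential measure. Arista and Rivero \cite[Theorem 2.1]{AR} proved that the density $k$ of $I_q$ satisfies
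\begin{equation}\label{AR_equation}
\int_y^\infty k(v)\dd v=\int_{\mathbb R}k(ye^{-z})\,U(\textnormal{d}z)\qquad\text{for a.e. }y>0.
\end{equation}
They conjectured that the solution is unique in general, and mention that a first version of their paper contained a partial answer. Suppose that a probability density $k$ on $(0,\infty)$ solves \eqref{AR_equation}, and let $J$ have density $k$. Integrating \eqref{AR_equation} against $g(y)\dd y$ gives exactly \eqref{measure_identity}. The rest of the proof of Lemma \ref{lemma_unique} uses no moment assumption, so $J\stackrel{d}{=}I_q$. Hence the solution is unique among probability densities. Equations for the Laplace transform of $I_q$ that are related to \eqref{Laplace_equation}, but are derived from a generator instead of the potential measure, can be found in \cite{BLR}.
\end{remark}

\end{document}
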